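# Keisler measures are wild in simple theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conant, Gannon and Hanson constructed a complete type that is definable and finitely satisfiable (dfs) but not finitely approximated (fam). Their theory interprets an atomless Boolean algebra. We construct such a type in a supersimple theory of SU-rank 1. In theories of the same kind we find two dfs measures that do not commute, and a fam type that does not commute with a Borel definable type. Two further examples complete the answers to all the numbered questions in their paper.

## 1. Introduction

For global Keisler measures, fim (frequency interpretation) implies fam, and fam implies dfs. Hrushovski, Pillay and Simon [HPS] proved that the three notions coincide in NIP theories, where they are also equivalent to being invariant and self-commuting.

### Previous results

To my knowledge, the best results outside NIP are the following.

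* Conant and Gannon [CG] found types that are fam but not fim in the Henson graphs, which are not simple. They also found a *local* type that is dfs but not fam in a supersimple theory, but it has no global dfs extension. They asked whether either separation can occur for global measures in a simple, or even NTP₂, theory.
* Conant, Gannon and Hanson [CGH, Corollary 7.12] constructed a complete type that is dfs but not fam. Their theory has TP₂ and the strict order property.
* A fim measure commutes with every Borel definable measure. A fam measure commutes with every definable measure. A definable type commutes with every finitely satisfiable measure. On the other hand, a dfs type need not commute with a definable measure. See [CGH, 5.16, 5.17, 5.1 and 7.14], respectively.
* For Borel definable measures, closure under Morley products and associativity both fail in the random ternary relation [CGH, §3]. That theory is not 2-dependent.
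* Fim measures are closed under Morley products [CGH26]. This settled a problem raised in the text of [CGH].

### New results

All types in the following statements are complete and global.

**Theorem 1.** *There is a supersimple theory of SU-rank 1 with a type that is ∅-definable and finitely satisfiable in every model, but not fam. The theory can be chosen with quantifier elimination in either*

*(a) a finite language, or*

*(b) a language with one binary relation and countably many unary predicates.*

**Theorem 2.** *There is a supersimple theory of SU-rank 1 with dfs measures $\mu(x),\nu(y)$ and a formula $R(x,y)$ such that*
$$(\mu\otimes\nu)(R)=0,\qquad(\nu\otimes\mu)(R)=1.$$
*The same theory has a dfs measure that does not commute with itself.*

**Theorem 3.** *There is a supersimple theory of SU-rank 1 with a fam type $p$ and a Borel definable type $q$ such that $p\otimes q\ne q\otimes p$. In particular, $p$ is fam but not fim.*

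**Theorem 4.** *There is a supersimple theory with a dfs type that commutes with every invariant measure but is not fam.*

**Theorem 5.** *There is an ω-categorical 2-dependent theory with Borel definable types $p,q$ and a definable measure $\lambda$ such that $p\otimes q$ is not Borel definable, while $p\otimes p$ is Borel definable and $(p\otimes p)\otimes\lambda\neq p\otimes(p\otimes\lambda)$.*

Theorems 1 and 3 answer both parts of the question from [CG]. The numbered questions of [CGH] are answered as follows.

| Question in [CGH] | Answer |
|---|---|
| 7.18: Can a type in a simple theory be dfs and not fam? | Yes (Theorem 1) |
| 5.10: Do any two dfs measures commute? | No (Theorem 2) |
| 5.20(1): Do fam measures commute with all Borel definable measures? | No (Theorem 3) |
| 5.20(2): Does commuting with all Borel definable measures imply fam? | No (Theorem 4) |
| 9.1: In 2-dependent theories, are Borel definable measures closed under products, and is their product associative? | No to both (Theorem 5) |

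By the positive results above, the theories in Theorems 1–4 cannot be stable, neither measure in Theorem 2 can be a type, and $q$ in Theorem 3 can be neither definable nor finitely satisfiable.

Some ingredients come from earlier work. We refute fam by averaging, as in [CGH, §7]. Section 6 adapts the Borel coding of [CGH, §3]. The use of a free group action to constrain invariant measures in a simple theory is inspired by [CHK+].

## 2. Conventions and two lemmas

We work in a monster model $\mathcal U$. Let $\mu(x)$ be a global measure invariant over a small set $A$. It is *definable* (*Borel definable*) over $A$ if all the maps $\operatorname{tp}(b/A)\mapsto\mu(\varphi(x,b))$ are continuous (Borel). Both properties persist when $A$ is enlarged.

The measure $\mu$ is *finitely satisfiable* in $M$ if every formula of positive measure has a solution in $M$. It is *dfs* if it is definable over, and finitely satisfiable in, some small model. It is *fam* if there is a small model $M$ such that, for every $\varphi(x,y)$ and $\varepsilon>0$, some $a_1,\dots,a_r\in M^x$ satisfy
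$$\Big|\mu(\varphi(x,b))-\tfrac1r\,|\{i:\ \models\varphi(a_i,b)\}|\Big|<\varepsilon\quad\text{for all }b\in\mathcal U^y.$$

The Morley product is
$$(\mu\otimes\nu)(\varphi(x,y))=\int_{S_y(A)}\mu(\varphi(x,b))\,d\nu|_A,$$
where $\varphi$ is over $A$, $\mu$ is Borel definable over $A$, and $\nu|_A$ is viewed as a regular Borel measure. If $\nu$ is a type, invariance of $\mu$ suffices.

Our languages are countable and many-sorted, without constants or nullary relations. Sorts may be empty in models of a universal theory. We write $\langle\bar a\rangle$ for the substructure generated by $\bar a$. Consider the following property of a consistent universal theory $T^0$.

> **(E)** Suppose a quantifier-free formula $\chi(c,\bar a)$ holds in a model of $T^0$, with $c$ a single element. Then there is a quantifier-free $\psi$ true of $\bar a$ such that, whenever $N\models T^0$ and $N\models\psi(\bar a')$, the formula $\chi(z,\bar a')$ has a solution in a model of $T^0$ extending $N$.

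When checking (E), substitution of terms lets us assume $c\notin\langle\bar a\rangle$. It also lets us replace $\bar a$ by any finite tuple generating the same substructure.

**Lemma 2.1.** *Assume (E), and let $T$ be the common theory of the existentially closed models of $T^0$. Then $T$ is complete and has quantifier elimination. If $A$ is a small substructure of $\mathcal U\models T$, then every small model of $T^0$ extending $A$ embeds in $\mathcal U$ over $A$.*

*Proof.* For $\chi,\psi$ as in (E), every existentially closed model satisfies $\forall\bar u\,(\psi\to\exists z\chi)$. So modulo $T$, the formula $\exists z\chi$ is equivalent to the disjunction of all such $\psi$. By compactness a finite disjunction suffices. This gives quantifier elimination, and completeness follows because there are no atomic sentences. Every model of $T^0$ extends to an existentially closed one, so the last assertion follows from quantifier elimination and saturation. ∎

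We call $T$ the *generic theory* of $T^0$. The next lemma is the usual argument for the random graph.

**Lemma 2.2.** *Suppose also that all function symbols are unary, all relations have arity at most two, and each axiom of $T^0$ is universal in at most two variables. Then:*

1. *For every finite tuple $\bar c$ and small substructure $B$, the type $\operatorname{tp}(\bar c/B)$ does not divide over $\langle\bar c\rangle\cap B$.*
2. *If these intersections are always finitely generated, then $T$ is supersimple.*
3. *If moreover $\langle c\rangle\cap B=\varnothing$ whenever $c\notin B$, then $T$ has SU-rank 1.*

*Proof.* Put $A=\langle\bar c\rangle\cap B$ and $D=\langle\bar c\rangle\setminus B$. Write an $A$-indiscernible sequence starting with $B$ as $(\alpha_i(B))_{i<\omega}$, where the $\alpha_i$ are elementary maps fixing $A$.

If $\alpha_i(b)=\alpha_j(b')$, then $b=b'$. Indeed, for $i<j$, indiscernibility gives $\alpha_1(b)=\alpha_2(b')=\alpha_0(b)=\alpha_1(b')$.

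Let $N$ be the disjoint union of $D$ and the substructure $B^*=\bigcup_i\alpha_i(B)$. Keep the structure of $\langle\bar c\rangle$ on $D\cup A$, and relate $d\in D$ to $\alpha_i(b)$ exactly as $d$ is related to $b$. This is well defined by the previous paragraph, and each map $\mathrm{id}_D\cup\alpha_i:D\cup B\to N$ is an embedding.

Any two elements of $N$ lie in $B^*$ or in the image of one of these embeddings. Hence $N\models T^0$. Embed $N$ in $\mathcal U$ over $B^*$. By quantifier elimination, the image of $\bar c$ realizes every $\alpha_i(\operatorname{tp}(\bar c/B))$. This proves (1).

Under the hypothesis of (2), each type in finitely many variables does not divide over some finite subset of its domain. So $T$ is simple, forking equals dividing [TZ, §7.2], and $T$ is supersimple. Under the hypothesis of (3), no non-algebraic 1-type forks over ∅. ∎

## 3. Proof of Theorem 1(a)

The example rests on the classical fact that a set of integers can have positive density without being piecewise syndetic.

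Put $N_k=k2^{k+2}$. Call $Z\subseteq\mathbb Z$ *admissible* if, for every $k\ge1$, every interval of $N_k$ integers contains $k$ consecutive integers outside $Z$. Subsets and translates of admissible sets are admissible.

The language has sorts $P,Q$, a relation $R\subseteq P\times Q$, and functions $x\mapsto x\pm1$ on $P$. The theory $T^0$ says that these functions generate a free $\mathbb Z$-action, and that $\{j:R(x+j,y)\}$ is admissible for all $x,y$. These are universal axioms in at most two variables.

**Verification of (E).** We may assume that the $P$-entries $a_1,\dots,a_r$ of $\bar a$ lie in distinct orbits. Let $n$ bound the absolute values of the shifts in $\chi$, and choose $d\geq 1$ with $2^d>r(2n+1)$. Let $\psi$ be the conjunction of all literals true of $\bar a$ whose shifts have absolute value at most $n+d$. Suppose $N\models\psi(\bar a')$.

If $c\in P$, add a new orbit $c'+\mathbb Z$. Copy the edges between $c+\mathbb Z$ and the $Q$-entries of $\bar a$, and add no other edges.

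If $c\in Q$, add a point $c'$ whose neighbours are exactly the points $a_i'+j$ with $|j|\le n$ and $R(a_i+j,c)$. We must check admissibility. The *windows* $a'_i+[-n,n]$ may share orbits, but by $\psi$ any two are separated by at least $d$ points. Let $J$ be an interval of length $N_k$ in an orbit.

* If $J$ meets at most one window, the neighbours of $c'$ in $J$ form a subset of a translate of an admissible set.
* If $J$ meets two windows and $k\le d$, then $J$ contains $k$ consecutive points outside all windows.
* If $k>d$, then $J$ splits into $2^{k+2}>r(2n+1)$ blocks of length $k$. One block contains no neighbour of $c'$.

So in both cases we obtain a model of $T^0$ satisfying $\chi(c',\bar a')$. By Lemma 2.2, the generic theory is supersimple of SU-rank 1.

**The type.** Let $p(x)$ say that $x\ne a$ for all $a\in P(\mathcal U)$, and that $\neg R(x+j,b)$ for all $j\in\mathbb Z$ and $b\in Q(\mathcal U)$. By Lemma 2.1 this is consistent and complete. The truth value in $p$ of an atomic formula containing $x$ does not depend on its parameters, so $p$ is ∅-definable.

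**Finite satisfiability.** Fix a model $M$, elements $b_1,\dots,b_r\in Q(\mathcal U)$, and $n\ge0$. Put $k_0=2n+1$ and $k_{i+1}=N_{k_i}$. Apply admissibility successively to $b_r,\dots,b_1$. It shows that every interval of length $k_r$ contains a subinterval of length $2n+1$ with no neighbour of any $b_i$.

An orbit in $M$ contains infinitely many disjoint intervals of length $k_r$. So infinitely many $a\in M$ satisfy $\neg R(a+j,b_i)$ for all $|j|\le n$ and $i\le r$. Thus $p$ is finitely satisfiable in $M$.

**Failure of fam.** For each $k$, choose a residue $u_k$ modulo $N_k/2$ uniformly at random, and put
$$Z=\mathbb Z\setminus\bigcup_{k\ge1}\big(u_k+\tfrac{N_k}{2}\mathbb Z+\{0,\dots,k-1\}\big).$$
The set $Z$ is always admissible. Each integer belongs to it with probability at least $1-\sum_{k\geq 1}2^{-k-1}=\frac12$.

Given $a_1,\dots,a_r\in P(\mathcal U)$, identify each of their orbits with $\mathbb Z$ and place a copy of $Z$ on it. For some outcome, at least half of the $a_i$, counted with multiplicity, lie in these copies. By Lemma 2.1 there is $b\in Q(\mathcal U)$ with exactly these neighbours in these orbits. Then $R(a_i,b)$ holds for at least half of the indices, although $R(x,b)\notin p$. So $p$ is not fam. ∎

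## 4. Random bipartite graphs with forced edges

### 4.1. The construction

A *scheme* is a sequence of matrices $m_n:X_n\times Y_n\to\{0,1,*\}$, for $n\ge1$, with $X_n,Y_n$ finite and nonempty, such that:

> **(N)** For any set of at most $n$ columns of $m_n$, some row has entry $*$ in all of them. The same holds with rows and columns exchanged.

Put $X=\prod_nX_n$ and $Y=\prod_nY_n$. For $s\in X$ and $t\in Y$, let $v(s,t)$ be the first entry different from $*$ in the sequence
$$m_1(s_1,t_1),\ m_2(s_2,t_2),\ \dots,$$
and let $v(s,t)=*$ if there is none. Define $v_n(s,t)$ in the same way from the first $n$ entries. The sets $\{v=0\}$ and $\{v=1\}$ are open.

The language has sorts $P,Q$ and a relation $R\subseteq P\times Q$. For each $n$ it has unary predicates of *level $n$*, indexed by $X_n$ on $P$ and by $Y_n$ on $Q$. The theory $T^0_m$ says first that the predicates of each level partition each sort. Thus every $a\in P$ has a *label* $(a[n])_n\in X$, and every $b\in Q$ has a label in $Y$. We apply $v$ and $v_n$ to elements through their labels. The remaining axioms are, for all $n$,
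$$v_n(x,y)=1\to R(x,y),\qquad v_n(x,y)=0\to\neg R(x,y).$$

**Lemma 4.1.** *$T^0_m$ satisfies (E). Its generic theory $T_m$ is supersimple of SU-rank 1.*

*Proof.* By symmetry assume $c\in P$. Let $b_1,\dots,b_k$ be the $Q$-entries of $\bar a$, and choose $n\ge k$ bounding the levels in $\chi$. Let $\psi$ describe the quantifier-free type of $\bar a$ with respect to $=$, $R$ and the predicates of level at most $n$.

Suppose $N\models\psi(\bar a')$. Put $s_j=c[j]$ for $j\le n$. For $j>n$, use (N) to choose $s_j$ with $m_j(s_j,b_i'[j])=*$ for all $i$. Then $v(s,b'_i)=v_n(c,b_i)$.

Add a new point $c'$ with label $s$. Let $R(c',b_i')$ hold exactly when $R(c,b_i)$ does. For every other $b$, let $R(c',b)$ hold exactly when $v(s,b)=1$. The result is a model of $T^0_m$ satisfying $\chi(c',\bar a')$. Now apply Lemma 2.2. ∎

By Lemma 2.1, every model of $T_m$ has infinitely many elements whose labels begin with any prescribed finite sequence. The same lemma gives the following complete non-realized global types, for $s\in X$ and $t\in Y$:

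* $p_s(x)$ says that $x$ has label $s$, and that $R(x,b)$ holds exactly when $v(s,b)=1$.
* $q_t(y)$ says that $y$ has label $t$, and that $R(a,y)$ holds exactly when $v(a,t)\ne0$.

These conditions on $b$ and $a$ are open and closed, respectively. So by quantifier elimination, $p_s$ and $q_t$ are Borel definable over ∅. If $v(s,t)=*$ for all $t$, then $p_s$ is ∅-definable.

**Lemma 4.2.** *Suppose that, for every $n$ and every set of at most $n$ columns of $m_n$, some row has entry $0$ in all of them. Then every $p_s$ is finitely satisfiable in every model. The same holds for every $q_t$, with rows and columns exchanged and $1$ in place of $0$.*

*Proof.* A finite part of $p_s$ prescribes the label up to some level $l$, excludes finitely many points, and prescribes $R(x,b_i)$ for some $b_1,\dots,b_k$. Choose $n>\max(k,l)$ so large that $v_{n-1}(s,b_i)=v(s,b_i)$ for all $i$. Choose $u\in X_n$ with $m_n(u,b_i[n])=0$ for all $i$.

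Suppose the label of $a$ begins with $(s_1,\dots,s_{n-1},u)$. Then $v_n(a,b_i)=1$ if $v(s,b_i)=1$, and $v_n(a,b_i)=0$ otherwise. So the axioms force the required relations between $a$ and the $b_i$. Every model contains infinitely many such $a$. The argument for $q_t$ is symmetric. ∎

From now on, let $I_n=\{1,\dots,n^3+1\}$, and let $F_n$ be the family of subsets of $I_n$ of size at most $n$. No $n$ members of $F_n$ cover $I_n$, and for $l\geq1$,
$$\sum_{n>l}\frac{n}{|I_n|}<\frac1l.\tag{1}$$

### 4.2. Proof of Theorem 1(b)

Take $X_n=F_n$ and $Y_n=I_n$. Put $m_n(A,j)=0$ if $j\in A$, and $m_n(A,j)=*$ otherwise. Condition (N) holds: use the row ∅, or a column outside the union of the given rows.

Let $p=p_{(\varnothing,\varnothing,\dots)}$. It is ∅-definable and contains $\neg R(x,b)$ for every $b$. Any set of at most $n$ columns is itself a row, with entry $0$ in those columns. So $p$ is finitely satisfiable in every model, by Lemma 4.2.

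Fix $l\ge2$ and let
$$\varphi_l(x,y):=R(x,y)\vee\bigvee_{n\le l}x[n]\ne\varnothing.$$
No instance of $\varphi_l$ belongs to $p$. Given $a_1,\dots,a_r\in P(\mathcal U)$, choose $t\in Y$ with independent uniform coordinates. Let $b_t$ realize $q_t$ over $\{a_1,\dots,a_r\}$.

If $\varphi_l(a_i,b_t)$ fails, then $t_n\in a_i[n]$ for some $n>l$. By (1), this has probability less than $1/l$. Hence for some $t$,
$$\tfrac1r\,|\{i:\ \models\varphi_l(a_i,b_t)\}|>1-\tfrac1l.$$
So $p$ is not fam. Indeed, the error of every finite approximation to $p$ for $\varphi_l$ exceeds $1-1/l$. ∎

### 4.3. Proof of Theorem 2

Take $X_n=Y_n=I_n\times F_n$, and put
$$m_n\big((i,A),(j,B)\big)=\begin{cases}0&\text{if }j\in A\text{ and }i\notin B,\\ 1&\text{if }j\notin A\text{ and }i\in B,\\ *&\text{otherwise.}\end{cases}$$

Given columns $(j_1,B_1),\dots,(j_k,B_k)$ with $k\le n$, choose $i\notin B_1\cup\dots\cup B_k$. The row $(i,\varnothing)$ has entry $*$ in all of them, and the row $(i,\{j_1,\dots,j_k\})$ has entry $0$ in all of them. Symmetrically, any set of at most $n$ rows has a column of $*$'s and a column of $1$'s. So $m$ is a scheme, and by Lemma 4.2 all the types $p_s$ and $q_t$ are finitely satisfiable in every model.

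Let $\rho$ be the product of the uniform measures on the sets $I_n\times\{\varnothing\}$, viewed as a measure on $X=Y$. For formulas over $\mathcal U$, define
$$\mu(\varphi(x))=\rho\{s:\varphi\in p_s\},\qquad\nu(\theta(y))=\rho\{t:\theta\in q_t\}.$$
By quantifier elimination these sets are Boolean combinations of open sets. So $\mu$ and $\nu$ are global Keisler measures. A formula of positive measure belongs to some $p_s$ or $q_t$, so both measures are finitely satisfiable in every model.

**Definability.** Fix $b\in Q(\mathcal U)$ and write $b[n]=(j,B)$. The entry $m_n((i,\varnothing),b[n])$ differs from $*$ only if $i\in B$, which has probability at most $n/|I_n|$. By (1),
$$\rho\{s:v(s,b)\ne v_l(s,b)\}<1/l\quad\text{for every }b\in Q(\mathcal U).\tag{2}$$

Let $\varphi(x,\bar z)$ be a quantifier-free formula without parameters, and let $l$ bound its levels. Evaluate the atomic subformulas of $\varphi(x,\bar c)$ as in $p_s$, except that $R(x,b)$ is read as "$v_l(s,b)=1$". Let $g_l(\bar c)$ be the $\rho$-probability that $\varphi$ then evaluates to true.

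The number $g_l(\bar c)$ depends only on the quantifier-free type of $\bar c$ in a finite sublanguage. Thus $g_l$ is a continuous function on $S_{\bar z}(\varnothing)$. By (2),
$$|\mu(\varphi(x,\bar c))-g_l(\bar c)|\le|\bar z|/l\quad\text{for all }\bar c.$$
So $\bar c\mapsto\mu(\varphi(x,\bar c))$ is a uniform limit of continuous functions on $S_{\bar z}(\varnothing)$, and $\mu$ is ∅-definable. The symmetric argument applies to $\nu$.

**The products.** Labels identify $S_x(\varnothing)$ with $X$ and $S_y(\varnothing)$ with $Y$. Under this identification both $\mu|_\varnothing$ and $\nu|_\varnothing$ are $\rho$. Since $m_n((i,\varnothing),(j,\varnothing))=*$, we have $v(s,t)=*$ for all $s,t$ in the support of $\rho$. Therefore
$$(\mu\otimes\nu)(R)=\int\rho\{s:v(s,t)=1\}\,d\rho(t)=0,$$
$$(\nu\otimes\mu)(R)=\int\rho\{t:v(s,t)\neq0\}\,d\rho(s)=1.$$

Finally, $\eta=\mu\otimes\nu$ is dfs, because Morley products of dfs measures are dfs [CGH, Proposition 4.10]. Its marginals are $\mu$ and $\nu$. So $R(x,y')$ has measure $0$ under $\eta_{xy}\otimes\eta_{x'y'}$ and measure $1$ under $\eta_{x'y'}\otimes\eta_{xy}$. ∎

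### 4.4. Proof of Theorem 3

Take $X_n=I_n\cup\{0\}$ and $Y_n=F_n$. Put $m_n(i,B)=0$ if $i\in I_n\setminus B$, and $m_n(i,B)=*$ otherwise. Condition (N) holds: use the row $0$, or the column consisting of the given nonzero rows. Let $p=p_{\bar0}$, where $\bar0=(0,0,\dots)$. It contains $\neg R(x,b)$ for every $b$.

To see that $p$ is fam, fix a model $M$ and a quantifier-free formula $\varphi(x,\bar z)$. Let $n$ exceed its levels. For each $i\in I_n$, choose $a_i\in M$ whose first $n$ label coordinates are $(0,\dots,0,i)$.

For any $b\in Q(\mathcal U)$, the relation $R(a_i,b)$ implies $i\in b[n]$. So, given any $\bar c$, at most $n|\bar z|$ of the $a_i$ are equal or adjacent to an entry of $\bar c$. Every other $a_i$ satisfies $\varphi(x,\bar c)$ exactly when this formula belongs to $p$. The approximation error is thus at most $n|\bar z|/(n^3+1)$, uniformly in $\bar c$. This tends to $0$, so $p$ is fam.

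Let $q=q_t$ for any $t\in Y$. Since $v(\bar0,t)=*$, we have $\neg R(x,y)\in p\otimes q$ and $R(x,y)\in q\otimes p$. Fim measures commute with all Borel definable measures [CGH, Theorem 5.16], so $p$ is not fim. ∎

## 5. Proof of Theorem 4

Let $G$ be the free group on $g_1,g_2,g_3$, and put $\Gamma=\{g_1^{\pm1},g_2^{\pm1},g_3^{\pm1}\}$. Start with the theory $T^0_m$ of §4.2. Add a sort $W$, a function $\pi:W\to P$, and, for each $g\in\Gamma$, a function $g:W\to W$ and a relation $O_g\subseteq W\times Q$. Let $T^0$ consist of $T^0_m$ and the following axioms.

1. The functions $g$ define a free action of $G$, and $\pi(gw)=\pi(w)$.
2. $O_g(w,y)$ implies $R(\pi w,y)$.
3. If $R(\pi w,y)$, then for each $g\in\Gamma$ exactly one of $O_g(w,y)$ and $O_{g^{-1}}(gw,y)$ holds.
4. For any $w,y$, at most two $g\in\Gamma$ satisfy $O_g(w,y)$.

Each orbit is a 6-regular tree with edges $\{w,gw\}$. Read $O_g(w,b)$ as "$b$ directs this edge from $w$ to $gw$". The axioms say that $b$ orients exactly the orbits lying over its neighbours, with all out-degrees at most two.

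**Verification of (E).** We may assume that the $W$-entries $w_i$ of $\bar a$ lie in distinct orbits, and that each $\pi w_i$ is an entry of $\bar a$. Choose $n\ge|\bar a|$ bounding the levels and the lengths of group words in $\chi$. Let $\psi$ be the conjunction of all literals true of $\bar a$ with levels at most $n$ and word lengths at most $n+1$. Suppose $N\models\psi(\bar a')$. Then the balls of radius $n+1$ about the $w_i'$ are pairwise disjoint.

*Case $c\in P$.* Add $c'$ as in Lemma 4.1, with empty $\pi$-fibre.

*Case $c\in W$.* If $\pi c$ is an entry of $\bar a$, let $a'$ be the corresponding entry of $\bar a'$. Otherwise add a point $a'$ imitating $\pi c$, as in the first case. Add a new orbit $Gc'$ over $a'$. For the $Q$-entries of $\bar a'$, copy the orientations from $Gc$. For every other neighbour of $a'$, direct all edges towards $c'$.

*Case $c\in Q$.* Add $c'$ as in Lemma 4.1. We must orient each orbit lying over a neighbour of $c'$. For each $w_i'$ in such an orbit, consider the edges meeting the ball of radius $n$ about $w'_i$. On them, copy the orientation that $c$ gives around $w_i$. Direct all remaining edges towards a fixed root of the orbit.

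A vertex in one of these balls has out-degree at most two, since all its edges were copied. Any other vertex meets at most one copied edge, because the orbit is a tree and the balls of radius $n+1$ are disjoint. It also has at most one outgoing uncopied edge. So all out-degrees are at most two.

In each case we obtain a model of $T^0$ satisfying $\chi(c',\bar a')$. A finitely generated model of $T^0$ consists of finitely many points of $P\cup Q$ and finitely many orbits, so its substructures are finitely generated. By Lemma 2.2, the generic theory is supersimple.

**The type.** Let $p(x)$ say that $x$ is a new point of $P$, has label $(\varnothing,\varnothing,\dots)$, and has no neighbour in $\mathcal U$. No function symbol applies to $x$. So by Lemma 2.1, $p$ is a complete ∅-definable type.

Every model of $T^0_m$ is a model of $T^0$ with $W$ empty. Hence Lemma 2.1 still supplies the elements used in Lemma 4.2 and §4.2. Those proofs show that $p$ is finitely satisfiable in every model and is not fam.

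**Commutation.** Let $\nu(\bar z)$ be invariant, and let $\varphi(x,\bar z)$ be a quantifier-free formula over $\mathcal U$. Choose a small model $M$ such that $\nu$ is $M$-invariant and $\varphi$ is over $M$. Let $a\models p|_M$.

*Claim. If $y$ is a $Q$-variable in $\bar z$, then $\nu(R(a,y))=0$.*

Put $r=\nu(R(a,y))$, and use Lemma 2.1 to choose $w$ with $\pi w=a$. The orbit $Gw$ is disjoint from $M$. By axiom 2, no relation $O_g$ holds between $Gw$ and $Q(M)$. So for each $g\in G$, the map $hw\mapsto hgw$, together with the identity on $M\cup\{a\}$, is an automorphism of $\langle Mw\rangle$. Thus $gw\equiv_Mw$.

By axioms 2 and 3 and invariance, for $i=1,2,3$,
$$r=\nu(O_{g_i}(w,y))+\nu(O_{g_i^{-1}}(g_iw,y))=\nu(O_{g_i}(w,y))+\nu(O_{g_i^{-1}}(w,y)).$$
Summing over $i$ and using axioms 2 and 4 gives
$$3r=\sum_{g\in\Gamma}\nu(O_g(w,y))\le2r.$$
This proves the claim.

The formulas $z_i=a$ and $\pi z_i=a$ are also $\nu$-null, since each has infinitely many pairwise disjoint conjugates over $M$.

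Obtain $\varphi^*(\bar z)$ from $\varphi$ by replacing each atomic subformula containing $x$ by its truth value in $p$. This value does not depend on the parameters, so $\varphi(x,\bar c)\in p$ exactly when $\varphi^*(\bar c)$ holds. The formulas $\varphi(a,\bar z)$ and $\varphi^*(\bar z)$ agree outside a finite union of sets of the forms $R(a,z_i)$, $z_i=a$ and $\pi z_i=a$. All of these are null. Hence
$$(p\otimes\nu)(\varphi)=\nu(\varphi^*)=\nu(\varphi(a,\bar z))=(\nu\otimes p)(\varphi).\qquad∎$$

## 6. Proof of Theorem 5

Take sorts $P,Q,D$, one function $f:P\times Q\to D$, and $T^0=\varnothing$. A structure generated by $k$ elements has at most $k+k^2$ elements.

To check (E), let $\psi$ describe $\langle\bar a\rangle$ completely. Amalgamate $N$ and $\langle c,\bar a\rangle$ disjointly over this substructure, and give all missing values of $f$ a new value in $D$. The generic theory $T$ has quantifier elimination by Lemma 2.1, and it is ω-categorical by the Ryll-Nardzewski theorem.

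**$T$ is 2-dependent.** Fix $\varphi(\bar u;\bar v,\bar w)$. We must show that, for large $n$, its instances $\varphi(\bar a;\bar v,\bar w)$ cannot cut out every subset of a grid $\{\bar b_1,\dots,\bar b_n\}\times\{\bar c_1,\dots,\bar c_n\}$.

The substructure $C$ generated by the grid has $O(n)$ elements in $P\cup Q$ and $O(n^2)$ elements in $D$. There are $O(n)$ terms over $C$ that involve $\bar u$. The type of $\bar a$ over $C$ is determined by saying, for each such term, which element of $C$ or earlier term it equals, if any. So there are $2^{O(n\log n)}$ such types, which is fewer than $2^{n^2}$ for large $n$.

**The types.** Fix distinct $a_n\in P$ for $n<\omega$, distinct $d_0,d_1\in D$, and distinct $e_{t,i}\in D$ for $t\in2^\omega$ and $i\in\{0,1\}$. Let $A$ be the set of all these elements. For $b\in Q$, define $\tau(b)\in2^\omega$ by
$$\tau(b)(n)=1\iff f(a_n,b)=d_1.$$
For every small $A'\supseteq A$, this induces a continuous surjection $\tau:S_y(A')\to2^\omega$.

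For an arbitrary function $h:2^\omega\to\{0,1\}$, let $p_h(x)$ say that $x$ is a new point of $P$ and that
$$f(x,b)=e_{\tau(b),\,h(\tau(b))}\quad\text{for all }b\in Q(\mathcal U).$$
By Lemma 2.1 this is a complete $A$-invariant type.

We check that $p_h$ is Borel definable over $A$. There are two nontrivial kinds of atomic formula. The formula $f(x,y)=f(x,y')$ is defined by the closed condition $\tau(y)=\tau(y')$. If $u$ is a term not containing $x$, then $f(x,y)=u$ is defined by
$$\bigcup_t[u=e_{t,h(t)}]\ \cap\ \bigcap_t\big([u\ne e_{t,h(t)}]\cup\{\tau(y)=t\}\big).$$
This is the intersection of an open set and a closed set, so it is Borel.

**Failure of closure.** Let $p=p_0$, for the zero function, and let $q=p_h$ for a non-Borel $h$. Then
$$f(x,b)=f(x',b)\ \in\ p_x\otimes q_{x'}\iff h(\tau(b))=0.$$
Holický and Spurný proved that, under a continuous surjection of compact Hausdorff spaces, a set with Borel preimage is Borel ([HS, Theorem 10]; see [CGH, Theorem 2.1]). So $\tau^{-1}(h^{-1}(0))$ is not Borel in $S_y(A')$ for any small $A'\supseteq A$. Hence $p\otimes q$ is not Borel definable.

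**Failure of associativity.** The type $p_x\otimes p_{x'}$ contains $x\ne x'$, and it contains $f(x,b)=f(x',b)$ for every $b$. So it is Borel definable over $A$, by the same calculation as for $p$.

For $\xi\in\{0,1\}^{P(\mathcal U)}$, let $r_\xi(y)$ be the type of a new point of $Q$ with $f(a,y)=d_{\xi(a)}$ for all $a$. Whether a given formula belongs to $r_\xi$ depends on only finitely many coordinates of $\xi$. Choosing $\xi$ by independent fair coin tosses therefore defines a global measure $\lambda(y)$. It is invariant over $\{d_0,d_1\}$, hence definable by ω-categoricity. Moreover, $\lambda|_A(\tau^{-1}(t))=0$ for every $t$.

Let $\varphi$ be the formula $f(x,y)=f(x',y)$. Then $((p_x\otimes p_{x'})\otimes\lambda)(\varphi)=1$. On the other hand, $(p_x\otimes(p_{x'}\otimes\lambda))(\varphi)$ is the $(p_{x'}\otimes\lambda)|_A$-measure of
$$\{\operatorname{tp}(a',b/A):f(a',b)=e_{\tau(b),0}\}\ \subseteq\ \bigcup_t\,[f(x',y)=e_{t,0}].$$
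The $t$-th clopen set on the right has measure $\lambda|_A(\tau^{-1}(t))=0$. Every compact subset of the union is covered by finitely many of these sets, so the union is null by regularity. Thus $(p_x\otimes(p_{x'}\otimes\lambda))(\varphi)=0$. ∎
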